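# Automata on power-free words and billiard words

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which classes of infinite words can we decide whether a given Büchi automaton accepts a member of the class? Equivalently, which classes have a decidable common monadic second-order theory? Berthé, Karimov and Vahanwala proved decidability for classes described by finitely many substitutions, such as the Sturmian words. We study two classical families for which no such description was available. For every integer $k\ge4$, we prove that the theory of the infinite $k$-power-free words is decidable, and that an automaton accepting such a word also accepts a morphic one. In contrast, the theory of billiard words is undecidable in every dimension $d\ge3$. Hence billiards in the cube, unlike billiards in the square, have no finite-state description by substitutions.

## 1 Introduction

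In 1906 and 1912, Thue constructed infinite words without squares or cubes, and asked which other factors can be forbidden at the same time [4]. Problems of this shape have occupied word combinatorics ever since. One fixes an exponent $k$ and a side condition, and looks for an infinite word that meets the condition and has no factor $v^k$. Often the condition is $\omega$-regular, that is, expressible in the monadic second-order (MSO) logic of $\langle\mathbb N;<\rangle$ [7]. Positive answers are usually obtained by exhibiting a morphic word. For pattern avoidance without side conditions, Cassaigne conjectured that this is always possible [9].

Logicians have studied the same question for other classes $\mathcal W$ of words: given an $\omega$-regular language, does it contain a member of $\mathcal W$? This is decidable for a single effectively almost-periodic word (Semënov [22]) and for a single morphic word (Carton and Thomas [8]). Béaur and Hellouin de Menibus [3] treated closed languages and classes directed by a finite set of substitutions. Berthé, Karimov and Vahanwala [6] extended this to all $\omega$-regular languages, which covers the Sturmian and Arnoux-Rauzy words.

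These results for classes rest on a description by substitutions, as does the decidability of the first-order theory of binary overlap-free words [21]. For binary power-free words, the known description ends at exponent $7/3$, beyond which their number grows exponentially [12]. For larger exponents, algorithms have been published for particular side conditions: a prescribed prefix [10], or a prescribed prefix and suffix of a finite word [18, 20]. To our knowledge, none was known for infinite words under a finite list of forbidden factors.

Our main contribution is an algorithm for all $\omega$-regular side conditions and all integer exponents $k\ge4$, together with a proof that morphic words always suffice. The difficulty is that a side condition can remove all freedom. For example, a bi-infinite binary word avoiding fourth powers, $11$, $000$ and $10101$ has exactly the factors of the Fibonacci word [2]. We show that a long power-free word has either many interchangeable pieces or a self-similar part that can be iterated. Our proof does not cover squares and cubes, and we leave those two cases open.

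We then turn to billiard words, which code straight lines in $\mathbb R^d$. For $d=2$ they are Sturmian, and for $d=3$ they typically have only $n^2+n+1$ factors of length $n$ [1]. They arise in the study of MSO theories of powers of several integers [5]. Despite their low complexity, their common theory turns out to be undecidable for $d\ge3$.

### Outline and contributions of the paper

In Sec. 2 we collect facts about markers and return words. In Sec. 3 we introduce *stretches*, the parts of a word on which an automaton acts by permutations, and state a pumping theorem for power-free words. We prove it in Sec. 4. Sec. 5 and 6 contain our main results.

- **Power-Free Words.** Let $k\ge4$ be an integer. It is decidable whether an $\omega$-regular language contains a $k$-power-free word. If it does, then it contains a morphic one (Thm. 15).
- **Billiard Words.** Let $d\ge3$. It is undecidable whether an $\omega$-regular language contains a $d$-dimensional billiard word (Thm. 17). Moreover, no $\omega$-regular set of directive sequences yields exactly the factors of these words (Cor. 19).

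We borrow several ideas. Finding self-similarity through return words is due to Durand [11], and sorting substitutions into finitely many classes modulo an automaton is the method of [6]. Petrova and Shur [18] factorise cube-free words at markers and count periodic suffixes, as we do in Lem. 9. Nguyen and Pak [17] pack many arithmetic progressions into one continued fraction, and defining squaring from least common multiples goes back to Robinson [19].

## 2 Preliminaries

### 2.1 Words and automata

Positions start at $0$, and $w[i,j)$ denotes $w(i)\cdots w(j-1)$. We write $\operatorname{lcp}$ and $\operatorname{lcs}$ for the lengths of the longest common prefix and suffix. A word is *morphic* if it is the image of a fixed point $\sigma^\omega(a)$ of a substitution under a non-erasing morphism. This class is closed under non-erasing morphisms and under adding a finite prefix. It contains a square-free word on three letters [4].

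In Sec. 2–5 we fix an alphabet $\Sigma$ and an integer $k\ge4$. A *power with period $p$* is a word $v^k$ with $|v|=p\ge1$. A word is *free* if none of its factors is a power.

We also fix a complete deterministic automaton with state set $Q$, and write $q\cdot u$ for the state reached from $q$ on reading $u$. The *rank* of $u$ is $\operatorname{rk}(u)=|Q\cdot u|$. If $u$ is a factor of $v$, then $\operatorname{rk}(v)\le\operatorname{rk}(u)$. A bound is *computable* if it can be computed from $k,|\Sigma|,|Q|$ and its displayed arguments. We take all bounds to be non-decreasing.

### 2.2 Markers and return words

A *marker* is a non-empty word $g$ that is unbordered, so that its occurrences never overlap. A word $x$ is a *return word* to $g$ if $gx$ contains $g$ exactly twice, as a prefix and as a suffix. Of two distinct return words $x,x'$, neither is a prefix of the other, and neither of $gx,gx'$ is a suffix of the other.

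A finite word containing $g$ factorises uniquely as $ax_1\cdots x_mb$, where $a$ contains $g$ only as a suffix, the $x_i$ are return words, and $gb$ contains $g$ only as a prefix. Conversely, the only occurrences of $g$ in such a product are those ending $a,x_1,\dots,x_m$. We call $x_1,\dots,x_m$ the *$g$-list* of the word.

**Lemma 1.** Let $Z$ be a power with period $p$ containing a marker $g$. Then $p\ge|g|$. For some $t\ge1$, the $g$-list of $Z$ has period $t$ and at least $kt-2\ge2t$ entries, and any $t$ consecutive entries have total length $p$. In particular, $Z$ contains $g$ at least three times, and every entry is repeated at distance $p$ in $Z$.

*Proof.* If $p<|g|$, then $g$ has a border. Write $Z=v^k$, and let $t$ be the number of occurrences of $g$ in $v^\omega$ that start in the first $p$ positions. Of the $kt$ occurrences starting in the first $kp$ positions, only the last can extend beyond $Z$. Shifting by $p$ letters shifts the list by $t$ entries. ∎

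The inequality $kt-2\ge2t$ is the reason for assuming $k\ge4$.

**Lemma 2.**
(a) Let $W$ be free, and let $F$ be a non-empty prefix of $W$ that occurs again at position $\delta>0$, where $|W|\ge k\delta$. Then some factor of $W$ is a marker containing $F$. The mirror statement for suffixes also holds.
(b) There are computable $U,V$ such that every free word of length $V(\ell,m)$ contains $m$ occurrences of a single marker with length in $[\ell,U(\ell)]$.

*Proof.* (a) As $W$ is free, there is a least $r$ with $W(r)\ne W(r+\delta)$, and $r\ge|F|$. Order $\Sigma$ so that $W(r)<W(r+\delta)$. For each $i<|F|$, the suffix of $W$ at $i+\delta$ is then lexicographically larger than the suffix at $i$.

The factors in the Lyndon factorisation of $W$ are unbordered, and each starts at a position whose suffix is smaller than all longer suffixes [13, Chap. 5]. So none starts in $[\delta,\delta+|F|)$, and one of them contains $F$.

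(b) Put $U(\ell)=(k+1)|\Sigma|^\ell+\ell$. In a word of this length, two of the first $|\Sigma|^\ell+1$ positions start the same factor of length $\ell$. If the word is free, (a) gives a marker of length at least $\ell$. Now cut a longer word into blocks of length $U(\ell)$ and use the pigeonhole principle. ∎

A *frame* for $g$ is a tuple $(a,x_1,\dots,x_r,b)$ of words as in the factorisation above, where the $x_i$ are distinct and $a$, $gx_i$, $gb$ are free. For a word $D$ over $\{1,\dots,r\}$, let $x_D$ be the corresponding product and put $[D]=ax_Db$. The *type* of the frame records $r$ and the truth values of the inequalities
$$\operatorname{lcs}(X,gx_i)+\operatorname{lcp}(X',x_j)\ge|x_i|,\qquad \operatorname{lcs}(X,gx_i)+\operatorname{lcp}(X',x_j)\ge|x_i|+|x_j|,$$
for all $i,j$, all $X\in\{a,gx_1,\dots,gx_r\}$ and all $X'\in\{b,x_1,\dots,x_r\}$. For bounded $r$, the number of types has a computable bound that does not depend on $g$.

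**Lemma 3.** Whether $[D]$ is free depends only on $D$ and the type of the frame.

*Proof.* Let $E$ be an occurrence in $D$ of a factor with period $t$ and length $m\ge kt-2$. Let $p$ be the total length of $t$ consecutive return words in $x_E$. Let $i$ be the $t$-th letter of $E$, and $j$ its $t$-th letter from the end.

Put $X=gx_h$ if the letter $h$ precedes $E$, and $X=a$ if no letter does. Similarly, put $X'=x_h$ if $h$ follows $E$, and $X'=b$ otherwise. In $[D]$, the factor $x_E$ extends with period $p$ by $\operatorname{lcs}(X,gx_i)$ letters to the left and $\operatorname{lcp}(X',x_j)$ letters to the right.

If $m\ge kt$, then $|x_E|\ge kp$. If $m=kt-1$, then $|x_E|=kp-|x_i|$. If $m=kt-2$, then $|x_E|=kp-|x_i|-|x_j|$. Hence $D$ and the type determine whether the extended factor has length at least $kp$, in which case it contains a power.

Conversely, every power in $[D]$ contains $g$, because $a$, $gx_i$ and $gb$ are free. By Lem. 1 it lies in the extended factor given by its own $g$-list. ∎

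## 3 Stretches of power-free words

A return word $x$ to $g$ is *tame* if $\operatorname{rk}(gx)=\operatorname{rk}(g)$, and *wild* otherwise. Since $x$ ends with $g$, it is tame exactly when it permutes $Q\cdot g$. Thus $\operatorname{rk}(gy)=\operatorname{rk}(g)$ for every product $y$ of tame return words. Conversely, if a word contains $g$ and has the same rank as $g$, then all entries of its $g$-list are tame.

**Definition 4.** Let $w$ be a finite free word. A *stretch* of $w$ is a factorisation $w=ugyz$, where $g$ is a marker and $y$ is the product of a maximal non-empty run of tame entries in the $g$-list of $w$. These are the *entries* of the stretch, and $\operatorname{rk}(g)$ is its *rank*. Its *window* is the longest factor $ayb$ around $y$ whose $g$-list consists of just these entries.

- The stretch is *shortenable* if there is a non-empty product $y'$ of tame return words such that $|y'|<|y|$, the word $ugy'z$ is free, and, writing $gy=vg$ and $gy'=v'g$, we have $q\cdot v=q\cdot v'$ for all $q\in Q$.
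- It is *extendable* if there is an infinite product $\beta$ of tame return words such that $ug\beta$ is free and morphic.

**Theorem 5 (Pumping).** There is a computable $B$ such that every finite free word of length at least $B$ has a stretch that is both shortenable and extendable.

The lemmas of this section reduce both properties to statements about the window. We first give a test for the condition on states.

**Lemma 6.** Let $y,y'$ be products of tame return words that induce the same permutation of $Q\cdot g$. Suppose $gy=vg$ and $gy'=v'g$ have a common suffix $fg$ with $\operatorname{rk}(f)=\operatorname{rk}(g)$. Then $q\cdot v=q\cdot v'$ for all $q$. Such an $f$ exists if $y$ and $y'$ end with the same return word.

*Proof.* Both states lie in $Q\cdot f$ and have the same image under $g$. Since $\operatorname{rk}(fg)=\operatorname{rk}(f)$, the word $g$ is injective on $Q\cdot f$. If $x$ is the common last return word, define $f$ by $fg=gx$. ∎

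**Lemma 7.** Consider a stretch of $w$ with marker $g$ and window $ayb$, and let $A_1,\dots,A_s$ be its first $s\ge1$ entries. In each of the following cases, $w$ has an extendable stretch with marker $g$ whose first entries are $A_1,\dots,A_s$.
(a) There is a morphic infinite product $\beta$ of tame return words, starting with $A_1\cdots A_s$, such that $a\beta$ is free.
(b) We have $A_s\notin\{A_1,\dots,A_{s-1}\}$, and there are three distinct tame return words $x$ outside $\{A_1,\dots,A_s\}$ with $gx$ free.

*Proof.* (a) If $a$ is a prefix of $w$, the given stretch is extendable. Otherwise, $a$ together with the preceding letter is $gx$ for a wild $x$. Among all occurrences of $gx$ in $w$, choose one that is followed by the longest prefix of $\beta$. Let $u'g$ be the prefix of $w$ ending with it. A stretch with first entries $A_1,\dots,A_s$ starts there.

Suppose $u'g\beta$ contains a power $Z$ with period $p$. Since $w$ and $a\beta$ are free, $Z$ contains the chosen $gx$ and the position $t=\operatorname{lcp}(u'g\beta,w)$. By Lem. 1, the entry $x$ is repeated at distance $p$. The copy lies to the left, as all entries of $\beta$ are tame. Shift the factor running from $gx$ through position $t$ to the left by $p$. It then lies in $w$ and gives an occurrence of $gx$ followed by a longer prefix of $\beta$, a contradiction.

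(b) Let $\beta$ be $A_1\cdots A_s$ followed by a morphic square-free sequence of the three return words. A power in $a\beta$ must contain $g$. Its $g$-list omits $A_s$, which occurs only once. If the list lies before $A_s$, the power is a factor of $w$. If it lies after $A_s$, it contains a square of the three-letter sequence. Both are impossible, so (a) applies. ∎

Shortening a stretch can complete a power that lies mostly outside the window. We next identify the positions at which this can happen.

Let $w=ugyz$ be a stretch and $e=|ug|$. A position $t\in[e,e+|y|)$ is *left-blocked* if for some $p\ge|g|$, writing $q(p)=\max(|g|,\lceil p/2\rceil)$,
$$w[e-p-q(p),\,t)\text{ exists and has period }p,\qquad w(t)\ne w(t-p).$$
*Right-blocked* positions are defined in the same way, reading $w$ backwards from the last $g$ of $gy$. For another word $w'$, the *first difference* is the position $\operatorname{lcp}(w,w')$ of $w$. The *last difference* is its mirror analogue.

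**Lemma 8.** Let $y'$ be a non-empty product of tame return words with $|y'|<|y|$ and $ay'b$ free, and put $w'=ugy'z$. If the first difference is not left-blocked and the last difference is not right-blocked, then $w'$ is free.

*Proof.* The first difference $t$ lies in $y$, since $z$ does not start with a tame return word. Let $Z$ be a power in $w'$ with period $p$. It is not contained in $ug$, $gz$ or $ay'b$. So it contains an occurrence of $g$ in $gy'$ and one outside $gy'$, and its $g$-list has a wild entry adjacent to $y'$.

By Lem. 1, consecutive entries of total length $p$ always include a wild one. Therefore $Z$ shares fewer than $p+|g|$ positions with $gy'$, and more than $3p-|g|$ of its positions lie outside $gy'$. By symmetry, assume that at least half of these lie on the left. Then $Z$ starts before $e-p-(p+|g|)/2$, hence at or before $e-p-q(p)$.

As $Z$ is not a factor of $w$, it contains position $t$. Thus $w(t)\ne w'(t)=w'(t-p)=w(t-p)$, and $t$ is left-blocked. ∎

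**Lemma 9.** Suppose that every stretch of $w$ with rank less than $d$ has at most $K$ distinct entries. Then every stretch of rank $d$ has at most $c(K)$ blocked positions on each side, for a computable function $c$.

*Proof.* We treat left-blocked positions; the argument is symmetric. Choose a witnessing period for each. Different positions have different periods.

At most $2k$ of these periods lie in any interval $[P,2P)$. Indeed, for each of them the suffix of $ug$ of length $\lceil P/2\rceil$ has an occurrence ending at $e-p$. By freeness, two such occurrences are more than $P/(2k)$ apart. So, keeping a computable fraction of the positions, we may assume that their periods satisfy $p_{j+1}\ge4kp_j$. Call the positions $t_j$.

Put $F_j=w[e-p_j-q(p_j),e)$. For $l>j$ we have $|F_j|\le2p_j\le q(p_l)$. Hence $F_j$ is a suffix of $F_l$ and occurs again $p_l$ letters earlier. Each $F_j$ contains $g$ twice, so it contains $gx$ for the wild entry $x$ preceding the stretch and has rank less than $d$. These ranks do not increase with $j$. Keeping a fraction $1/|Q|$ of the positions, we may assume that $F_1,\dots,F_s$ all have the same rank $d'<d$. It suffices to prove $s\le K^2+4$.

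By Lem. 2(a), some factor $g'$ of $F_3$ is a marker containing $F_1$. It has rank $d'$. All entries in the $g'$-list of $F_s$ are therefore tame and belong to one stretch, so at most $K$ of them are distinct. Let the last occurrence of $g'$ in $F_3$ end at $f\le e$.

For $5\le j\le s$, occurrences of $g'$ in $F_s$ end at $f-p_j$, $f-p_4$ and $f$. Let $X_j$ be the product of the two return words to $g'$ that start at $f-p_j$. Both lie in $F_s$. The continuations of $w$ from $f-p_j$ and from $f$ agree on exactly $t_j-f$ letters.

If $|X_j|\le t_j-f$, then two occurrences of $g'$ end in $(f,t_j]$. The first ends after $e$, so the second lies inside $y$. This is impossible, since $\operatorname{rk}(y)\ge d>d'$. Thus $X_j$ agrees with the continuation from $f$ on exactly $t_j-f$ letters. The $X_j$ are therefore pairwise distinct, and $s-4\le K^2$. ∎

## 4 Proof of the pumping theorem

Call a finite free word *inert* if none of its stretches is both shortenable and extendable. We bound, in turn, the number of distinct entries of a stretch, the lengths of its entries, and its total number of entries.

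Put $G=|Q|!$. By the pigeonhole principle on prefixes, every product of tame return words induces the same permutation as a subproduct $x_1\cdots x_l$ with $l<G$. Among any $G^3$ further distinct tame return words, some $G^2$ induce a common permutation. We *pad* the subproduct with these to obtain
$$I_0x_1I_1\cdots x_lI_l,$$
where each $I_j$ is a product of $G$ padding words and no padding word is used twice. Each $I_j$ induces the identity, so the permutation is unchanged. The result begins and ends with a padding word, and has one among any two consecutive entries.

**Lemma 10.** There are computable $K,c$ such that every stretch of an inert word has at most $K$ distinct entries, and at most $c$ blocked positions on each side.

*Proof.* We use induction on the rank. By Lem. 9 and the induction hypothesis, stretches of rank $d$ have at most some computable number $c$ of blocked positions on each side. Put $K_0=2c+4+G+G^3$. We first show that a stretch of rank $d$ with at least $K_0$ distinct entries is shortenable.

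Let its entries be $A_1,\dots,A_m$. Consider the $c+1$ smallest indices at which an entry occurs for the first time. Choose one of them, $i$, such that $A_{i+1}$ contains no left-blocked position. Symmetrically, consider the $c+1$ largest indices at which an entry occurs for the last time. Choose one, $j$, such that the part of $gA_{j-1}$ before its final $g$ contains no right-blocked position. Each of $A_1,\dots,A_i$ and $A_j,\dots,A_m$ involves at most $c+1$ distinct words, so $i+1<j$.

Replace the middle part $A_{i+1}\cdots A_{j-1}$ by a padded subproduct inducing the same permutation. Take the padding words from the middle part, avoiding the words of the subproduct and the words $A_1,\dots,A_{i+1},A_{j-1},\dots,A_m$. The value of $K_0$ allows this and leaves some entry unused, so the result is shorter.

A power in the new window must contain $g$. By Lem. 1 its list contains no padding word and has at least two entries. So the list lies within $A_1,\dots,A_i$ or within $A_j,\dots,A_m$. It then omits $A_i$, respectively $A_j$, which is not repeated there. Hence the power is a factor of $w$, which is impossible.

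The first and last differences lie in the two unblocked parts chosen above, and the last entry is unchanged. By Lem. 6 and 8, the stretch is shortenable.

Now suppose that a stretch of rank $d$ has at least $K_0+3$ distinct entries. Let $A_s$ be the first occurrence of the $K_0$-th distinct entry. Lem. 7(b) gives an extendable stretch with at least $K_0$ distinct entries. That stretch is also shortenable, contradicting inertness. ∎

For the next three lemmas, assume that

> (H) $w$ is inert, and all its factors of length $N$ have rank at most $d$.

Let $x$ be an entry of a stretch of rank $d$ with marker $g$. For $\max(N,|g|)\le\ell\le|gx|$, let $S_\ell$ be the set of tame return words $x'$ with the following properties:

- $gx'$ is free;
- $gx'$ and $gx$ have the same prefix and the same suffix of length $\ell$;
- all factors of $gx'$ of length $N$ occur in $w$.

Clearly $x\in S_\ell$. Call a member of $S_\ell$ *short* if its length is at most $V(\ell,3)$.

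**Lemma 11.** The set $S_\ell$ has a short member. The permutation induced by any member lies in the group generated by those of the short members.

*Proof.* Suppose $x'\in S_\ell$ is not short. Then $gx'$ contains three occurrences of a marker $f$ with $|f|\ge\ell$. By (H), $f$ has rank $d$. Since $f$ occurs three times and $g$ only twice, $f$ does not contain $g$. Let $gx'=a'z_1\cdots z_mb'$ be the factorisation with respect to $f$, so $m\ge2$. Write $a'=g\alpha$, and put
$$x_0=\alpha b',\qquad x_i=\alpha z_ib'\quad(1\le i\le m).$$

Each $gx_i$ contains $f$ at most twice. By Lem. 1, a power in $gx_i$ cannot contain $f$, so it lies in one of $a'$, $fz_i$, $fb'$. These are free, hence so is $gx_i$. Every factor of $gx_i$ of length at most $|f|$ also lies in one of these words. It follows that $x_i$ is a return word to $g$ with the required prefix, suffix and factors.

All of $g$, $f$ and $gx'$ have rank $d$. Thus $\alpha$ maps $Q\cdot g$ bijectively to $Q\cdot f$, each $z_i$ permutes $Q\cdot f$, and $b'$ maps $Q\cdot f$ bijectively to $Q\cdot g$. So $x_i$ is tame, belongs to $S_\ell$, and is shorter than $x'$. As permutations,
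$$x'=x_1x_0^{-1}x_2x_0^{-1}\cdots x_0^{-1}x_m.$$
Both claims follow by induction on length. ∎

**Lemma 12.** Under (H), the entries of a stretch of rank $d$ with marker $g$ have length at most a computable $\Lambda(N,|g|)$.

*Proof.* We first show that a stretch with a sufficiently long entry $x$ is shortenable. Put $\ell_1=N+|g|$ and $\ell_{i+1}=|g|+V(\ell_i,3)+1$. Let $R=3K+2c+G^3+6$, and suppose $|x|>\ell_{R+1}$.

For $2\le i\le R$, choose a short $X_i\in S_{\ell_i}$. Both $\operatorname{lcp}(gX_i,gx)$ and $\operatorname{lcs}(gX_i,gx)$ lie in $[\ell_i,\ell_{i+1})$. So different $i$ give different values, and every $X_i$ is longer than the short members of $S_{\ell_1}$. Discard the at most $K$ words $X_i$ that are entries of the stretch.

Fix an occurrence of the entry $x$. Choose $X$ among the remaining words so that

1. $\operatorname{lcp}(gX,gx)\ne\operatorname{lcp}(gA,gx)$ for every entry $A$ of the stretch;
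2. the position at which this occurrence of $gx$ first differs from $gX$ is not left-blocked.

These conditions exclude at most $K+c$ words. Choose $X'\ne X$ satisfying the mirror conditions.

By Lem. 11, the permutation $X^{-1}xX'^{-1}$ is induced by a product of fewer than $G$ short members of $S_{\ell_1}$. Pad this product with other remaining words $X_i$, and call the result $C$. Replace the chosen occurrence of $x$ by $XCX'$. The replacement has computably bounded length, so it is shorter than $x$ if $\Lambda$ is large enough and $|x|>\Lambda$.

Consider a power in the new window. It contains $g$, and its list contains none of $X$, $X'$ and the padding words, since these occur only once. By symmetry, assume that the list lies before $X$. The power is not a factor of $w$, so it ends inside $X$, beyond the common prefix of $X$ and $x$. By periodicity, some entry $A$ of the stretch then satisfies $\operatorname{lcp}(gA,gX)>\operatorname{lcp}(gx,gX)$. This forces $\operatorname{lcp}(gA,gx)=\operatorname{lcp}(gX,gx)$, contrary to condition 1. Hence the new window is free.

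Lem. 8 now applies by condition 2 and its mirror. The old and new stretches share a suffix $fg$ with $|f|=N$, and $\operatorname{rk}(f)=d$ by (H). So Lem. 6 applies too, and the stretch is shortenable.

Finally, apply Lem. 7(b) to the first occurrence of $x$ and three of the remaining $X_i$. This gives an extendable stretch with $x$ as an entry. It is shortenable by the above, contradicting inertness. ∎

It remains to treat long stretches whose distinct entries are few and short. These are the self-similar ones.

**Lemma 13.** Under (H), a stretch of rank $d$ with marker $g$ has fewer than a computable number $\Theta(N,|g|)$ of entries.

*Proof.* Let the window be $Y=ayb$, and put $g_0=g$.

*Levels.* Let $g'$ be a marker that is a factor of $gy$ and contains $g$. It has rank $d$. The factor of $Y$ from the first to the last occurrence of $g'$ has the form $vgy''v'$. Here $vg$ is a prefix of $g'$, $gv'$ is a suffix of $g'$, and $y''$ is a product of entries of $y$. We have $Q\cdot vg=Q\cdot g$, and both $y''$ and $v'$ are injective on this set. So this factor has rank $d$, and the $g'$-list of $Y$ lies in one stretch of rank $d$. By Lem. 10 and 12, it has at most $K$ distinct entries, each of length at most $\Lambda(N,|g'|)$.

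Suppose $g_i$ occurs many times in $gy$. Apply Lem. 2(b) to the factor between its first and last occurrences there. This gives a marker $g_{i+1}$, of computably bounded length at least $2\Lambda(N,|g_i|)+|g_i|$, that also occurs many times. Hence for each $T$ there is a computable $\Theta_T$ such that a stretch with at least $\Theta_T$ entries has markers $g_1,\dots,g_T$ as follows. Each $g_{i+1}$ occurs at least twice in $gy$, contains $g_i$ at least twice, and is longer than every entry in the $g_i$-list of $Y$.

Factorising $Y$ at $g_i$ gives a frame with at most $K$ return words, and a non-empty index word $D_i$ with $Y=[D_i]_i$. The subscript indicates the frame.

*Recoding.* For $i<j$ there are index words $s\ne\varepsilon$ and $s'$, and a non-erasing morphism $\varphi$, such that
$$[D]_j=[s\,\varphi(D)\,s']_i\quad\text{for all }D.\tag{1}$$
To see this, cut $Y$ after the last $g_i$ inside each occurrence of $g_j$. The first piece defines $s$, which is non-empty because $g_j$ contains $g_i$ twice. The last piece defines $s'$. An inner piece depends only on the corresponding return word to $g_j$, and these pieces define $\varphi$.

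Now take $i=0$ in (1). The *profile* of level $j$ consists of the type of its frame and the permutations of $Q\cdot g$ given by $s$, by $s'$, and by the image of each letter under $\varphi$. The number of profiles has a computable bound $\Pi$.

*Shortening.* Let levels $1\le i<j$ have the same profile, and replace $Y=[D_j]_j$ by $[D_j]_i$. The new word is free by Lem. 3. It is shorter: the two outer words of frame $i$ are no longer than those of frame $j$, and every return word of level $i$ is shorter than every return word of level $j$.

By (1), the new word has the form $ay'b$, where $y'$ is a product of entries of $y$ inducing the same permutation as $y$. Both $Y$ and $ay'b$ end with the part of $Y$ that starts at the last $g_i$. This part contains $g$ twice, so $y$ and $y'$ have the same last entry. By Lem. 6 and 8, it remains to find a pair $i<j$ whose first and last differences are not blocked.

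Let $t_{ij}$ be the first difference and $n_{ij}=\operatorname{lcp}(D_i,D_j)$. Since $D_j$ is shorter than $D_i$, a further return word $x$ of level $i$ follows the $n_{ij}$ common ones in $Y$. We claim that $t_{ij}$ lies in $x$.

This is clear if $D_j$ also continues. Otherwise, the modified word continues with the last word $b_i$ of frame $i$ and then with the rest of $w$. The word $x$ is not a prefix of $b_i$. If $x$ extended beyond $b_i$ along $w$, then the $g$-list of $g_ix$ would include the wild entry following the stretch. This is impossible because $g_ix$ is a factor of $Y$, and the claim follows.

Let $\nu_i(t)$ count the occurrences of $g_i$ in $Y$ that end at or before $t$. The claim says that $n_{ij}+1=\nu_i(t_{ij})$. Also $\nu_i(t)\ge2\nu_j(t)$ for $i<j$. If three levels $i<j<l$ of the same profile had $t_{ij}=t_{il}=t_{jl}$, we would get $n_{ij}=n_{il}>n_{jl}$. This contradicts $n_{jl}\ge\min(n_{ij},n_{il})$. The same holds for last differences.

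Suppose every pair of levels with a given profile has a blocked difference, and colour the pair by that position and its side. There are at most $2c$ colours and no monochromatic triangle. Ramsey's theorem then bounds the number of levels with this profile. Hence there is a computable $M$ such that every stretch with marker $g$ and at least $M$ entries is shortenable.

*Extending.* Suppose the stretch has at least $\Theta_{M+\Pi}$ entries. Choose levels $M\le i<j$ with the same profile, and take $s,\varphi,s'$ from (1). If $[D]_i$ is free, then so is $[D]_j=[s\varphi(D)s']_i$ by Lem. 3. Starting from $D=D_i$ and iterating, we find that the infinite index word
$$s\,\varphi(s)\,\varphi^2(s)\cdots$$
gives a free word in frame $i$. By (1), this word has the form $a\beta$, where $\beta$ is a morphic product of entries of $y$. It agrees with $Y$ through the first $g_i$, which contains at least $2^i>M$ occurrences of $g$. Lem. 7(a) gives an extendable stretch with at least $M$ entries. That stretch is also shortenable, a contradiction. ∎

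*Proof of Thm. 5.* Let $w$ be inert. Hypothesis (H) holds with $d=|Q|$ and $N=1$. Suppose it holds for $d\ge1$ and $N$, and put
$$m=\Theta(N,U(N))+1,\qquad N'=V(N,m).$$
A factor of length $N'$ and rank $d$ would contain $m$ occurrences of a marker with length in $[N,U(N)]$. That marker has rank $d$, so it gives a stretch with at least $m-1$ entries, contrary to Lem. 13. Hence (H) holds for $d-1$ and $N'$.

After $|Q|$ steps we obtain a computable $B$ such that all factors of $w$ of length $B$ have rank $0$. There are no such factors, so $|w|<B$. ∎

## 5 Power-free words in a given language

Let $L\subseteq\Sigma^\omega$ be recognised by a deterministic parity automaton with states $Q_0$, initial state $q_0$ and indices in $\{0,\dots,P\}$. A word is accepted if the largest index seen infinitely often is even. Write $\operatorname{top}(q,x)$ for the largest index of a state entered while reading a non-empty word $x$ from $q$.

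We apply Sec. 3 to the automaton with states $Q=Q_0\times\{0,\dots,P\}$ and transitions
$$(q,m)\cdot x=(q\cdot x,\ \max(m,\operatorname{top}(q,x))).$$
For a marker $g$ and $q\in Q_0\cdot g$, let $\mu(q)$ be the least $m$ with $(q,m)\in Q\cdot g$.

**Lemma 14.** If $x$ is a tame return word to $g$ and $q\in Q_0\cdot g$, then $\operatorname{top}(q,x)=\mu(q)=\mu(q\cdot x)$.

*Proof.* The word $x$ permutes $Q\cdot g$ and does not decrease second coordinates, so it preserves them. Hence $\operatorname{top}(q,x)\le\mu(q)$. As $x$ ends with $g$, we have $(q,0)\cdot x\in Q\cdot g$, and so $\mu(q\cdot x)\le\operatorname{top}(q,x)$. Thus $x$ permutes $Q_0\cdot g$ without increasing $\mu$, and therefore preserves $\mu$. ∎

**Theorem 15 (Main Result for Power-Free Words).** Given an integer $k\ge4$ and an $\omega$-regular language $L$, we can decide whether $L$ contains a $k$-power-free word. If it does, then it contains a morphic $k$-power-free word.

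*Proof.* Let $B$ be the bound of Thm. 5 for $Q$. Call a finite word *promising* if, for some even $\pi$, its run from $q_0$ enters states of index $\pi$ at least $B$ times after its last visit, if any, to a larger index. Every word in $L$ has a promising prefix. We claim that if a free promising word exists, then $L$ contains a free morphic word.

Let $w$ be a shortest free promising word, with witness $\pi$. Since $|w|\ge B$, it has a shortenable and extendable stretch $w=ugyz$. Take $y'$ and $\beta$ as in Def. 4, and put $\mu=\mu(q_0\cdot ug)$. By Lem. 14, the largest index seen on each entry of $y$, $y'$ and $\beta$ is $\mu$. If $\mu$ is even, then $ug\beta\in L$, as claimed.

Suppose $\mu$ is odd. The runs on $w$ and $w'=ugy'z$ agree on the prefix $ug$. By Def. 4, they also agree on the suffix $gz$.

- If $\mu<\pi$, then neither $y$ nor $y'$ contributes an index of $\pi$ or more.
- If $\mu>\pi$, then the $g$ in the suffix $gz$ contributes an index of at least $\mu$, by the definition of $\mu$. So the witnessing visits to $\pi$ all lie in that suffix.

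In both cases $w'$ is a shorter free promising word, a contradiction. This proves the claim.

Thus $L$ contains a free word exactly when some promising word is free. We can compute a deterministic automaton for the promising words. Apply Thm. 5 to this automaton, obtaining a bound $B'$. Shortening a stretch preserves the state reached, so a shortest free promising word has length less than $B'$. An exhaustive search decides whether one exists. ∎

Büchi's translation from formulas to automata [7] now gives the following.

**Corollary 16.** For every alphabet and every integer $k\ge4$, the set of MSO sentences true in all infinite $k$-power-free words is decidable. It equals the set of sentences true in all morphic $k$-power-free words.

## 6 Billiard words in a given language

Let $\theta\in\mathbb R_{>0}^d$ have rationally independent coordinates. Suppose that no point of the half-line $x+\tau\theta$, $\tau>0$, has two integer coordinates. The associated *billiard word* lists which coordinate becomes an integer as $\tau$ increases. Each letter thus occurs at times that form an arithmetic progression.

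For $d=2$, it is decidable by [6] whether a regular language contains a factor of a billiard word.

**Theorem 17 (Main Result for Billiard Words).** For each $d\ge3$, it is undecidable whether a regular language $R$ contains a factor of a $d$-dimensional billiard word. Hence it is undecidable whether $\Sigma^*R\Sigma^\omega$ contains such a billiard word, and the common MSO theory of these words is undecidable.

We use three letters $a,b,c$, and our languages ignore the others. The idea is to use the Ostrowski digits of a position in the $\{a,b\}$-projection as independent counters, each advanced by the letter $c$.

We recall some standard facts [14, Chap. 2]. The $\{a,b\}$-projection of a billiard word is Sturmian, hence balanced. A finite word is unbalanced exactly when it has factors $aza$ and $bzb$ for some $z$. For positive integers $m_1,m_2,\dots$, put
$$X_{-1}=b,\qquad X_0=a,\qquad X_i=X_{i-1}^{m_i}X_{i-2}.$$
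Then $X_N^{m_{N+1}}$ is a prefix of the billiard word of a line through the origin in $\mathbb R^2$.

A *tower* over $u_0\in\{a,b\}^*$ is a sequence $u_1,\dots,u_N$ of words without $bb$, where $u_N=a^{2N+1}$. We require that $u_{i-1}$ arises from $u_i$ by replacing each $b$ with $a$, and each $a$ with some $a^nb$, $n\ge1$. The exponent $n$ may depend on the occurrence, but $n\bmod3$ must depend only on $i$. For fixed $N$, an MSO formula can guess and check a tower by marking the position of $u_0$ at which each letter of each $u_i$ begins.

**Lemma 18.** If $u_0$ is balanced, then there are $m_1,\dots,m_N$ such that, below the middle letter of $u_N$, all exponents used in passing from $u_i$ to $u_{i-1}$ equal $m_i$. In particular, this letter lies above $X_N$.

*Proof.* Let $U_i$ be the part of $u_i$ below the middle $2(N-i)+1$ letters of $u_N$. We show by induction that $U_i$ is balanced, which holds for $U_0=u_0$.

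The part of $u_i$ above $U_{i-1}$ is $vU_iv'$, where $v$ and $v'$ start with $a$. Every $a$ in it except the first yields a run of $n$ or $n+1$ letters $a$ in $U_{i-1}$, enclosed by letters $b$. By balance, such runs differ in length by at most $1$. The exponents therefore differ by at most $2$ and are congruent modulo $3$, so they have a common value $m=m_i$.

Hence $U_{i-1}$ contains $\psi(U_i)a^m$, where $\psi(a)=a^mb$ and $\psi(b)=a$. If $U_i$ contained $aza$ and $bzb$, then $U_{i-1}$ would contain $b\psi(z)a^mb$ and $a\psi(z)a^ma$. So $U_i$ is balanced. ∎

*Proof of Thm. 17.* Consider systems in integer unknowns $x_1,\dots,x_r\ge2$, with equations of the forms
$$x_i=2,\qquad x_j=x_i+1,\qquad x_l=x_i+x_j,\qquad x_l=\operatorname{lcm}(x_i,x_j).$$
Since $\operatorname{lcm}(x,x+1)=x^2+x$ and $(x+y)^2=x^2+2xy+y^2$, these can express multiplication. So solvability is undecidable by Matiyasevich's theorem [15, 16].

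Let $P_j$ be the set of multiples of $x_j$ in $\{0,\dots,H\}$. We translate each equation into a first-order condition on these sets. For the first, second and fourth forms, we use the least positive elements of $P_i$, $P_j$, $P_l$ and $P_i\cap P_j$, as needed, and require them to exist. For $x_l=x_i+x_j$, we ask for $t<t'<t''$ such that $t,t'$ are consecutive in $P_i$, the pair $t',t''$ is consecutive in $P_j$, and $t,t''$ are consecutive in $P_l$.

Each condition implies its equation. Conversely, a solution satisfies all the conditions once $H$ is large. For addition, we need $t\equiv0\pmod{x_i}$, $t\equiv0\pmod{x_l}$ and $t\equiv-x_i\pmod{x_j}$. These congruences are compatible because $\gcd(x_l,x_j)=\gcd(x_i,x_j)$ divides $x_i$.

Put $N=3r+1$. A position of $X_N$ has *digits* $d_1,\dots,d_N$, with $0\le d_i<m_i$, if the prefix before it is $X_{N-1}^{d_N}\cdots X_0^{d_1}$. Given a tower, MSO can express that a position below the middle letter has digits. It can also express that a digit equals a given constant or is maximal.

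Let $R$ be the regular language defined by the following sentence. The $\{a,b\}$-projection has a tower with $m_1\ge5$. Moreover, there are consecutive occurrences $c_0,\dots,c_H$ of $c$, with $H\ge1$, such that the next letter of the projection after $c_t$ is at a position $n_t$ of the middle $X_N$ that has digits. For $1\le j\le r$, these digits satisfy:

1. At $n_0$, we have $d_{3j-1}=m_{3j-1}-1$ and $d_{3j}=d_{3j+1}=0$. At $n_1$ the same holds, except that $d_{3j}=1$.
2. At every $n_t$, we have $d_1=2$, $d_{3j-1}\ne0$ and $d_{3j+1}\ne m_{3j+1}-1$.
3. The sets $P_j=\{t: d_{3j}=0\text{ at }n_t\}$ satisfy the translated equations.

*Soundness.* Suppose that a factor of a billiard word lies in $R$. Then Lem. 18 applies. We claim that the digits of $n_t$ are
$$d_1=2,\quad d_{3j}=t\bmod m_{3j},\quad d_{3j+1}=\lfloor t/m_{3j}\rfloor,\quad d_{3j-1}=m_{3j-1}-1-\lfloor t/m_{3j}\rfloor.\tag{2}$$
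By condition 1, this holds for $t\le1$, and $\Gamma=n_1-n_0=\sum_j|X_{3j-1}|$. Suppose (2) holds for some $t<H$. The identity
$$m_{3j}|X_{3j-1}|=|X_{3j}|-|X_{3j-2}|\tag{3}$$
shows that $n_t+\Gamma$ has the digits given by (2) for $t+1$. They are in range by condition 2.

The number of letters $a$ between consecutive letters $c$ takes at most two adjacent values, and the same is true for $b$. Hence $n_{t+1}$ is within distance $2$ of $n_t+\Gamma$. The five candidate positions have $d_1=0,\dots,4$, so condition 2 forces $n_{t+1}=n_t+\Gamma$. This proves (2). By condition 3, the numbers $x_j=m_{3j}\ge2$ solve the system.

*Completeness.* Given a solution, choose a sufficiently large $H$. Put $m_{3j}=x_j$ for $j\le r$, and $m_i=H+2N+5$ for all other $i$. Take a line in $\mathbb R^2$ whose billiard word starts with $X_N^{2N+1}$, and define $n_0,\dots,n_H$ in the middle copy by (2).

Identity (3) also holds when only the letters $a$ are counted. So the number of letters $a$ before $n_t$ is an affine function of $t$. The letters at $n_t-1$ and $n_t$ are both $a$, so the midpoints between their times form an arithmetic progression. Let the third coordinate cross consecutive integers at these midpoints.

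A small perturbation of its speed and starting value preserves this finite pattern, makes the direction rationally independent, and avoids simultaneous crossings. Choose any further coordinates generically. The resulting billiard word has a factor in $R$. ∎

A sequence $(\sigma_n)$ of substitutions *directs* $\alpha$ if there are words $\alpha_n$ with $\alpha_0=\alpha$ and $\alpha_n=\sigma_n(\alpha_{n+1})$ for all $n$. By [6], given a finite set $S$ of substitutions and an $\omega$-regular language $L$, we can compute an automaton accepting the sequences in $S^\omega$ that direct a word of $L$. Taking $L=\Sigma^*R\Sigma^\omega$ in Thm. 17 gives the following.

**Corollary 19.** Let $d\ge3$. There is no finite set $S$ of substitutions with an $\omega$-regular set $\mathcal D\subseteq S^\omega$ such that the infinite words directed by $\mathcal D$ have, taken together, exactly the factors of the $d$-dimensional billiard words.
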